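\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Par}{\mathcal{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\GSE}{\mathrm{GSE}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Isotropy and a scalar Parisi formula for the\\ $\ell^p$-Gaussian-Grothendieck problem with vector spins}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $2<p<\infty$, the limit of the $\ell^p$-Gaussian-Grothendieck problem with spins in $\R^\kappa$ is known to be a supremum over $\kappa\times\kappa$ matrices of an infimum over matrix-valued paths. We remove all matrices from this formula. For every $\kappa\geq1$ and $2<p\leq\infty$, the limit is given by a Parisi formula with a scalar order parameter and a one-dimensional PDE, in which $\kappa$ is only a diffusion coefficient. The self-overlap of every near-maximizer is close to one deterministic multiple of the identity. The limit is strictly increasing in $\kappa$, and we compute its $1/\kappa$ correction. The same method gives a scalar Parisi formula for the $O(\kappa)$ Sherrington-Kirkpatrick model at every temperature.
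\end{abstract}

\section{Introduction and main results}

The $\ell^p$-Grothendieck problem asks for the maximum of a quadratic form on the unit $\ell^p$-sphere. We consider its Gaussian version with vector spins. Fix an integer $\kappa\geq1$ and independent standard Gaussian random variables $(g_{ij})$. For $\sigma=(\sigma_1,\ldots,\sigma_N)\in(\R^\kappa)^N$, define the Hamiltonian, the self-overlap and the normalized $\ell^p$-norm by
\[
H_N(\sigma)=\frac1{\sqrt N}\sum_{i,j=1}^Ng_{ij}(\sigma_i,\sigma_j),\qquad
R(\sigma)=\frac1N\sum_{i=1}^N\sigma_i\sigma_i^T,\qquad
\|\sigma\|_p^p=\frac1N\sum_{i=1}^N|\sigma_i|^p.
\]
Here $|\cdot|$ is the Euclidean norm. Matrices carry the Hilbert-Schmidt norm $\|\cdot\|$. Let $S^N_p=\{\|\sigma\|_p=1\}$ for $p<\infty$, and let $S^N_\infty$ be the set of configurations of unit vectors. The quantity of interest is the ground state energy
\[
\GSE_{N,p}=\frac1N\max_{\sigma\in S_p^N}H_N(\sigma).
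\]
For $p=\infty$ this is the rank-$\kappa$ Grothendieck problem. The cases $\kappa=2,3$ are the mean-field XY and Heisenberg spin glasses.

Chen and Sen \cite{CS} solved the scalar problem, $\kappa=1$. Dominguez \cite{D} showed that vector spins give the same value when $1\leq p\leq2$. For $2<p<\infty$, building on Panchenko \cite{P}, he expressed the limit through a formula of the form
\begin{equation}\label{old}
\sup_{D}\ \inf_{\lambda,\zeta,\pi}\ \Par_\infty(\lambda,\zeta,\pi).
\end{equation}
In it, $D$ ranges over positive definite self-overlaps, $\lambda$ is a matrix of Lagrange multipliers, $\zeta$ is a measure, and $\pi$ is a matrix-valued path ending at $D$. This formula does not say which $D$ is optimal, or whether the limit depends on $\kappa$ at all.

Rotation invariance suggests that $D$ should be a multiple of the identity, but symmetry alone does not decide the matter. Indeed, for a given trace, the variance $N\|R(\sigma)\|^2$ of the Hamiltonian is \emph{smallest} at isotropic self-overlaps. Bates and Sohn \cite{BS}, Chen \cite{C2} and Issa \cite{I} proved, for models with permutation symmetry, that symmetric paths suffice once the self-overlap is constrained to be symmetric or is penalized by a correction term. Without such a device the symmetry can fail. The Potts spin glass has the same Hamiltonian, and it preserves colour symmetry at high temperature \cite{K}, yet Mourrat \cite{M1} showed that it breaks this symmetry when there are many colours. We will prove that rotational symmetry of the self-overlap is never broken when $2<p\leq\infty$, and that \eqref{old} collapses to a scalar formula.

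To describe this formula, let $f:[0,\infty)\to\R$ be continuous and bounded below, with $f(y)\leq C(1+y^\rho)$ for some $\rho<1$. For an integer $n\geq1$ and for $h>0$, $a\geq0$, define
\begin{equation}\label{T}
T^n_{h,a}f(|x|^2)=\frac1{na}\log\E\exp\Big(na\,f\big(|x+\sqrt{h/n}\,g|^2\big)\Big),\qquad x\in\R^n,
\end{equation}
where $g$ is a standard Gaussian vector in $\R^n$. When $a=0$ this is read as a plain expectation. Let $\NN_u$ be the set of non-negative, non-decreasing step functions on $[0,u)$. If $\gamma\in\NN_u$ equals $\gamma_j$ on $[s_{j-1},s_j)$, where $0=s_0<\cdots<s_r=u$, set
\begin{equation}\label{rec}
\phi(u,\cdot)=f,\qquad \phi(s,\cdot)=T^\kappa_{s_j-s,\gamma_j}\phi(s_j,\cdot)\quad\text{for }s\in[s_{j-1},s_j).
\end{equation}
This is the Hopf-Cole solution of the one-dimensional equation
\begin{equation}\label{PDE}
\partial_s\phi+\partial_y\phi+\frac{2y}{\kappa}\,\partial_y^2\phi+2\gamma(s)\,y\,(\partial_y\phi)^2=0,\qquad y\geq0.
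\end{equation}
The Parisi functional is
\[
\Par_u(f,\gamma)=\phi(0,0)-\int_0^us\gamma(s)\,ds.
\]
For $\lambda\in\R$, introduce the terminal conditions
\[
f_\lambda(y)=\sup_{w\geq0}\big(\sqrt{2yw}+\lambda w-w^{p/2}\big)\quad\text{if }p<\infty,\qquad f_\lambda(y)=\sqrt{2y}+\lambda\quad\text{if }p=\infty,
\]
and put
\[
\F_u(\lambda,\gamma)=\Par_u(f_\lambda,\gamma)-\lambda u,\qquad F(u)=\inf_{\lambda\in\R,\ \gamma\in\NN_u}\F_u(\lambda,\gamma).
\]
When $p=\infty$ we only consider $u=1$, and then $\lambda$ cancels. Our main result is the following.

\begin{theorem}\label{main}
For every $\kappa\geq1$ and $2<p\leq\infty$, the ground state energy $\GSE_{N,p}$ converges almost surely to a constant $\GSE_p$. If $p<\infty$, then $F$ has a unique maximizer $u_*$ in $(0,\infty)$, and
\begin{equation}\label{formula}
\GSE_p=\frac p2\Big(\frac p2-1\Big)^{\frac2p-1}F(u_*)^{1-\frac2p}.
\end{equation}
If $p=\infty$, then $\GSE_\infty=\inf_{\gamma\in\NN_1}\Par_1(f_0,\gamma)$.
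\end{theorem}

For $\kappa=1$ these are the formulas of \cite{CS} and \cite{AC2}, with the added uniqueness of $u_*$. The infimum defining $F$ is a convex problem, by \eqref{mart0} below. Our second result identifies the self-overlap. Let $d_p=u_*\big(p/(2\GSE_p)\big)^{2/(p-2)}$ for $p<\infty$, and let $d_\infty=1$.

\begin{theorem}\label{iso}
Let $2<p\leq\infty$. For every $\epsilon>0$ there is $\delta>0$ such that, almost surely for all large $N$, every $\sigma\in S^N_p$ with $H_N(\sigma)\geq N(\GSE_p-\delta)$ satisfies
\[
\Big\|R(\sigma)-\frac{d_p}{\kappa}I\Big\|<\epsilon.
\]
In particular, $\GSE_p$ is strictly increasing in $\kappa$.
\end{theorem}

Thus a maximizer of rank one exists when $p\leq2$, while all $\kappa$ directions are used equally when $p>2$. The method also works at positive temperature, with no constraint or correction.

\begin{theorem}\label{temp}
Let $\mu$ be the uniform probability measure on the unit sphere of $\R^\kappa$, let $\beta>0$, and define $f^\beta(|x|^2)=\beta^{-1}\log\int e^{\beta\sqrt2(x,m)}d\mu(m)$. Almost surely,
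\[
\lim_{N\to\infty}\frac1{\beta N}\log\int e^{\beta H_N}d\mu^{\otimes N}=\inf\big\{\Par_1(f^\beta,\gamma)\mid\gamma\in\NN_1,\ \gamma\leq\beta/\kappa\big\}.
\]
Moreover, for every $\epsilon>0$, the Gibbs probability of $\{\|R(\sigma)-I/\kappa\|\geq\epsilon\}$ is almost surely exponentially small in $N$.
\end{theorem}

Finally, the scalar formula gives the sharp rate at which $\GSE_p$ approaches the spectral bound $\sqrt2$.

\begin{theorem}\label{large}
Fix $2<p\leq\infty$, and let $c_p=\frac{p-2}{4p-6}$, with $c_\infty=\frac14$. As $\kappa\to\infty$,
\[
\GSE_p=\sqrt2\Big(1-\frac{c_p}{\kappa}\Big)+O(\kappa^{-2}).
\]
\end{theorem}

For $p=\infty$, a deficit of order at most $1/\kappa$ follows from \cite{MS}, and the coefficient $1/4$ is the replica symmetric value from the physics literature on large spin dimension (see \cite{AM} and its references). We do not address the uniqueness or the support of an optimal $\gamma$. For Ising spins, full replica symmetry breaking was recently established in \cite{L,C3}.

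The new ingredient is an upper bound. Given a self-overlap $D$, we use Guerra's bound \cite{G} along a path that switches on the eigendirections of $D$ one after another, starting with the largest, and grows isotropically in the directions already active. Along this path the Parisi PDE stays radial. It is equation \eqref{PDE} with $\kappa$ replaced by the number $n(s)\leq\kappa$ of active directions. The solution of \eqref{PDE} is concave in $y$, so this replacement can only lower it. The path is admissible because its replica symmetry breaking parameter $n(s)\gamma(s)$ is non-decreasing. The matching lower bound comes from the theorems of Chen \cite{C1} and Issa \cite{I}, which are restated as Theorem~\ref{input}. No result of \cite{D} is used in the proofs.

The paper is organized as follows. Section~\ref{s2} proves concavity, and Section~\ref{s3} compares solutions in different dimensions. Section~\ref{s4} derives a priori bounds from a control representation. Section~\ref{s5} treats positive temperature and proves Theorem~\ref{temp}. Section~\ref{s6} passes to zero temperature. Theorems~\ref{main} and~\ref{iso} are proved in Section~\ref{s7}, and Theorem~\ref{large} in Section~\ref{s8}.

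\section{Concavity of the Parisi solution}\label{s2}

In this section we show that the recursion \eqref{rec} preserves concavity. Let $\CC$ be the set of continuous, concave and non-decreasing functions on $[0,\infty)$ that are bounded above by $C(1+y^\rho)$ for some $C$ and some $\rho<1$. Write $p^*$ for the H\"older conjugate of $p$. The moment inequality in Step 3 below is classical \cite{B}, and we include its short proof.

\begin{lemma}\label{concave}
The functions $f_\lambda$ and $f^\beta$ belong to $\CC$, and $T^n_{h,a}$ maps $\CC$ into itself.
\end{lemma}

\begin{proof}
We have $f_\lambda(y)\leq C(1+y^{p^*/2})$ and $f^\beta(y)\leq\sqrt{2y}$. Bounds of this type are preserved by $T^n_{h,a}$, because $\E e^{C|g|^{2\rho}}<\infty$. All the functions involved are continuous and bounded below, so monotonicity will follow from concavity.

\emph{Step 1: power series.} Suppose that $c_j>0$ and that $c_{j+1}/c_j$ is non-increasing. We claim that $\Psi(y)=\sum_jc_jy^j/j!$ is log-concave on $[0,\infty)$. Let $J$ take the value $j$ with probability proportional to $c_jy^j/j!$. Then $\Psi'/\Psi=\E(c_{J+1}/c_J)$, and its derivative in $y$ is $y^{-1}\mathrm{Cov}(c_{J+1}/c_J,J)\leq0$.

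\emph{Step 2: terminal conditions.} The function $\sqrt{2yw}+\lambda w-w^{p/2}$ is jointly concave in $(y,w)$, so its supremum in $w$ is concave. For $f^\beta$, apply Step 1 to
\[
e^{\beta f^\beta(y)}=\sum_{j\geq0}\frac{\Gamma(\kappa/2)}{\Gamma(\kappa/2+j)}\frac{(\beta^2y/2)^j}{j!}.
\]

\emph{Step 3: the recursion.} Let $f\in\CC$, $a>0$ and $\tau=2h/n$. A non-central chi-squared law is a Poisson mixture of Gamma laws, so
\[
e^{naT^n_{h,a}f(y)}=e^{-y/\tau}\sum_{j\geq0}c_j\frac{(y/\tau)^j}{j!},\qquad c_j=\frac1{\Gamma(n/2+j)}\int_0^\infty w^{n/2+j-1}e^{-W(w)}dw,
\]
where $W(w)=w-naf(\tau w)$ is convex. Put $q=n/2+j$, and let $\langle\cdot\rangle$ be the average against the probability density proportional to $w^qe^{-W(w)}$. Integration by parts gives
\[
\langle W'\rangle=\frac{c_j}{c_{j+1}},\qquad\langle w\rangle=(q+1)\frac{c_{j+2}}{c_{j+1}},\qquad\langle wW'\rangle=q+1.
\]
Since $W'$ is non-decreasing, $\langle wW'\rangle\geq\langle w\rangle\langle W'\rangle$. This says that $c_{j+1}^2\geq c_jc_{j+2}$, and Step 1 applies. The case $a=0$ follows by letting $a\downarrow0$.
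\end{proof}

The same mixture representation shows that $\phi(s,\cdot)$ is smooth on $[0,\infty)$ for $s<u$. In particular, \eqref{PDE} holds up to $y=0$ on each step of $\gamma$.

\section{Comparison of dimensions}\label{s3}

In this section we associate a radial Parisi functional with each self-overlap, and show that isotropic self-overlaps give the largest one. Here $B$ denotes a Brownian motion in $\R^n$ with covariance $sI/n$. If $\phi$ solves \eqref{PDE} and is concave in $y$, then the function $\Phi(s,x)=\phi(s,|x|^2)$ on $\R^n$, for $n\leq\kappa$, satisfies
\begin{equation}\label{source}
\partial_s\Phi+\frac1{2n}\Delta\Phi+\frac\gamma2|\nabla\Phi|^2=-S,\qquad S(s,x)=-2\Big(\frac1n-\frac1\kappa\Big)|x|^2\,\partial_y^2\phi(s,|x|^2)\geq0.
\end{equation}

\begin{lemma}\label{compare}
If $f\in\CC$ and $n\leq\kappa$, then $T^n_{h,a}f\leq T^\kappa_{h,a}f$.
\end{lemma}

\begin{proof}
Take $\phi(s,\cdot)=T^\kappa_{h-s,a}f$, which is concave by Lemma~\ref{concave}. By \eqref{source} and It\^o's formula, $\exp(na\Phi(s,x+B_s))$ is a positive local supermartingale on $[0,h)$. Fatou's lemma gives $\E\exp(naf(|x+B_h|^2))\leq\exp(na\Phi(0,x))$, which is the claim. For $a=0$, use the process $\Phi(s,x+B_s)$, which is bounded below.
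\end{proof}

Let $D\neq0$ be a non-negative definite $\kappa\times\kappa$ matrix with trace $u$ and eigenvalues $d_1\geq\cdots\geq d_\kappa$, and set $d_{\kappa+1}=0$. Fix a corresponding orthonormal eigenbasis, and let $P_k$ be the orthogonal projection onto the span of its first $k$ vectors. Put $t_k=\sum_{l\leq k}l(d_l-d_{l+1})$, so that $t_0=0$ and $t_\kappa=u$. Define
\begin{equation}\label{path}
n(s)=k\quad\text{for }s\in[t_{k-1},t_k),\qquad\pi(s)=\int_0^s\frac{P_{n(r)}}{n(r)}\,dr.
\end{equation}
Then $n$ is non-decreasing, $\tr\pi(s)=s$ and $\pi(u)=D$. Given $\gamma\in\NN_u$, refine its partition so that $n$ equals a constant $n_j$ on each $[s_{j-1},s_j)$. Define $\phi^D$ as in \eqref{rec}, with $T^{n_j}$ in place of $T^\kappa$, and set
\[
\Par^D(f,\gamma)=\phi^D(0,0)-\int_0^us\gamma(s)\,ds.
\]

Strict inequalities will require some uniformity. Given $A\geq1$ and $\rho<1$, call a pair $(f,\gamma)\in\CC\times\NN_u$ \emph{$(A,\rho)$-tame} if the solution \eqref{rec} satisfies
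\[
\gamma(s)\leq A,\qquad A^{-1}\sqrt y-A\leq\phi(s,y)\leq A(1+y^\rho)\qquad\text{for }s\leq u/2,\ y\geq0.
\]
In this case there are $Y>1$ and $c>0$, depending only on $A$ and $\rho$, such that
\begin{equation}\label{gap}
\partial_y\phi(s,1)-\partial_y\phi(s,Y)\geq c\qquad\text{for }s\leq u/2.
\end{equation}
Indeed, by concavity, the chord from $1$ to $16A^4$ gives $\partial_y\phi(s,1)\geq1/(16A^3)$. The chord from $0$ to $Y$ gives $\partial_y\phi(s,Y)\leq A(2+Y^\rho)/Y$, which is small for large $Y$.

\begin{proposition}\label{key}
If $f\in\CC$ and $\gamma\in\NN_u$, then $\Par^D(f,\gamma)\leq\Par_u(f,\gamma)$. If, in addition, $(f,\gamma)$ is $(A,\rho)$-tame and $D$ is not a multiple of the identity, then
\[
\Par^D(f,\gamma)\leq\Par_u(f,\gamma)-c
\]
for some $c>0$ that depends only on $A$, $\rho$ and $D$.
\end{proposition}

\begin{proof}
The operators \eqref{T} are monotone in $f$. Lemmas~\ref{concave} and~\ref{compare} therefore give $\phi^D\leq\phi$ by backward induction, which proves the first claim.

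For the second, note that $n=n(0)<\kappa$, and that $n(s)=n$ on $[0,h)$ for some $0<h\leq u/2$ depending only on $D$. Let $\tilde\phi$ be the solution on $[0,h]$ obtained from $\phi(h,\cdot)$ using the operators $T^n$. Then $\phi^D(0,0)\leq\tilde\phi(0,0)$ and $-A\leq\tilde\phi\leq\phi$. On $\R^n$, put $\tilde\Phi(s,x)=\tilde\phi(s,|x|^2)$ and $\Theta=\Phi-\tilde\Phi\geq0$. The function $\tilde\Phi$ solves \eqref{source} with zero right-hand side, so
\[
\partial_s\Theta+\frac1{2n}\Delta\Theta+\gamma(\nabla\tilde\Phi,\nabla\Theta)=-S-\frac\gamma2|\nabla\Theta|^2\leq-S.
\]
The process $\mathcal E_s=\exp\int_0^sn\gamma(r)\,d\big[\tilde\Phi(r,B_r)\big]$ satisfies $d\mathcal E=n\gamma\,\mathcal E\,(\nabla\tilde\Phi,dB)$. Hence
$\mathcal E_s\Theta(s,B_s)+\int_0^s\mathcal E_rS(r,B_r)\,dr$
is a non-negative local supermartingale, and
\[
\Theta(0,0)\geq\int_0^h\E\,\mathcal E_sS(s,B_s)\,ds.
\]
On the event $\{\sup_{r\leq s}|B_r|^2<4Y\}$, the function $\tilde\Phi(r,B_r)$ is bounded by a constant. Since $\gamma$ is monotone and at most $A$, summation by parts shows that $\mathcal E_s\geq c$ there. For $s\in[h/2,h]$, Brownian motion killed on leaving $\{|x|^2<4Y\}$ has a density that is bounded below on $\{|x|^2\leq Y\}$. For these $s$, it follows that
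\[
\E\,\mathcal E_sS(s,B_s)\geq c\int_1^Y\big(-\partial_y^2\phi(s,y)\big)\,dy,
\]
with $c$ depending only on $A$, $\rho$ and $D$. The bound \eqref{gap} completes the proof.
\end{proof}

\section{The control representation}\label{s4}

In this section we show that almost minimizers of $\F_u$ are tame. From now on, $B$ is a Brownian motion in $\R^\kappa$ with covariance $sI/\kappa$. For an integrable random vector $M$ measurable with respect to $(B_s)_{s\leq u}$, we write $M_s$ for its conditional expectation given the path up to time $s$. Let $V(m)=|m|^p$ if $p<\infty$. If $p=\infty$, let $V$ be zero on the unit sphere and $+\infty$ elsewhere. In both cases,
\begin{equation}\label{terminal}
f_\lambda(|x|^2)=\sup_{m\in\R^\kappa}\big(\sqrt2(x,m)+\lambda|m|^2-V(m)\big).
\end{equation}
For $K\geq1$, let $f^K_\lambda$ be this supremum restricted to $|m|\leq K$, and define $\F^K_u$ and $F^K$ accordingly.

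If $x\mapsto f(|x|^2)$ is Lipschitz, the Auffinger-Chen representation \cite{AC1} reads
\begin{equation}\label{AC}
\phi(s,|x|^2)=\sup_v\E\Big[f\Big(\Big|x+B_u-B_s+\int_s^u\gamma v\,dr\Big|^2\Big)-\frac12\int_s^u\gamma|v|^2dr\Big],
\end{equation}
where $v$ ranges over bounded progressively measurable processes in $\R^\kappa$. Its proof does not depend on the dimension. For smooth terminal data, It\^o's formula shows that the expectation equals $\Phi(s,x)-\frac12\E\int\gamma|v-\nabla\Phi|^2$, with $\nabla\Phi$ evaluated along the controlled process. The last term vanishes for the feedback control, and Lipschitz data follow by uniform approximation.

We will use a martingale form of \eqref{AC}, in the spirit of \cite{M2}. Put
\[
\chi(s)=\lambda+\int_s^u\gamma(r)\,dr,\qquad\theta=\chi(0).
\]

\begin{lemma}\label{martlemma}
For the terminal condition $f_\lambda$,
\begin{equation}\label{mart}
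\phi(s,|x|^2)=\sup_M\E\Big[\sqrt2(M,x+B_u-B_s)+\chi(s)|M|^2-V(M)-\int_s^u\gamma(r)|M-M_r|^2dr\Big],
\end{equation}
where $M$ ranges over bounded random vectors. In particular,
\begin{equation}\label{mart0}
\F_u(\lambda,\gamma)=\sup_M\Big\{\E\big[\sqrt2(M,B_u)-V(M)\big]+\theta\big(\E|M|^2-u\big)+\int_0^u\gamma(s)\big(u-s-\E|M-M_s|^2\big)ds\Big\}.
\end{equation}
The same formulas hold for $f^K_\lambda$ and $\F^K_u$, with $|M|\leq K$.
\end{lemma}

\begin{proof}
Insert the supremum defining $f^K_\lambda$ into \eqref{AC}, and choose the point $m$ as a random vector $M$. For fixed $M$, the terms involving $v$ are $\E\int\gamma\big(\sqrt2(M_r,v)-\frac12|v|^2\big)$. They are maximized by $v=\sqrt2M_r$, with value $\int\gamma\,\E|M_r|^2$. Since $\E|M_r|^2=\E|M|^2-\E|M-M_r|^2$, this proves \eqref{mart} for $f^K_\lambda$. Letting $K\to\infty$, monotone convergence in \eqref{rec} gives the result for $f_\lambda$.
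\end{proof}

When $p=\infty$ the value of $\lambda$ is irrelevant, and in the next lemma we choose it so that $\theta=0$.

\begin{lemma}\label{apriori}
The function $F$ is finite. Suppose that $u$ lies in a fixed compact subset of $(0,\infty)$ and that $\F_u(\lambda,\gamma)\leq A_0$. Then $|\chi|\leq A$ on $[0,u/2]$, and $(f_\lambda,\gamma)$ is $(A,p^*/2)$-tame, where $A$ depends only on $p$, $\kappa$, $A_0$ and the compact set. The bound $|\theta|\leq A$ also holds if we only assume that $\F^K_u(\lambda,\gamma)\leq A_0$ for some $K^2\geq2u$.
\end{lemma}

\begin{proof}
For $p<\infty$, take in \eqref{mart0} a deterministic $M$ with $|M|^2\in\{0,2u\}$. This gives
\[
u|\theta|+\int_0^u(u-s)\gamma(s)\,ds\leq\F_u(\lambda,\gamma)+(2u)^{p/2},
\]
and the same bound holds for $\F^K_u$. For $p=\infty$, a deterministic unit vector gives $\int_0^1(1-s)\gamma\leq\F_1$. Thus $F$ is finite, and $\theta$ is bounded. By monotonicity, $\gamma(u/2)\,u^2/8\leq\int(u-s)\gamma$, so $\gamma$ and $\chi$ are bounded on $[0,u/2]$.

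For $s\leq u/2$, a deterministic unit vector in \eqref{mart} gives $\phi(s,y)\geq\sqrt{2y}-C$. Dropping the last term in \eqref{mart} gives
$\phi(s,|x|^2)\leq\E f_{\chi(s)}(|x+B_u-B_s|^2)\leq C(1+|x|^{p^*})$.
\end{proof}

\section{The free energy}\label{s5}

In this section we turn the functionals of Section~\ref{s3} into bounds on free energies. We first state the result that we take from the literature.

Fix $\beta>0$ and a non-zero, finite, compactly supported measure $\nu$ on $\R^d$. Consider symmetric matrices $0=\pi_0\leq\pi_1\leq\cdots\leq\pi_r$ and numbers $0\leq\zeta_1\leq\cdots\leq\zeta_r\leq\zeta_{r+1}=\beta$. Let $z_j$ be independent centred Gaussian vectors with covariance $\pi_j-\pi_{j-1}$. Define
\[
X_r=\frac1\beta\log\int\exp\beta\Big(\sqrt2(m,z_1+\cdots+z_r)-\beta(m,\pi_rm)\Big)d\nu(m),\qquad X_{j-1}=\frac1{\zeta_j}\log\E_{z_j}e^{\zeta_jX_j},
\]
with the usual convention when $\zeta_j=0$, and set
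\begin{align*}
\mathcal Q_\nu(\pi,\zeta)&=X_0+\frac12\sum_{j=1}^r(\zeta_{j+1}-\zeta_j)\|\pi_j\|^2\\
&=X_0+\frac\beta2\|\pi_r\|^2-\frac12\sum_{j=1}^r\zeta_j\big(\|\pi_j\|^2-\|\pi_{j-1}\|^2\big).
\end{align*}

\begin{theorem}[Chen, Issa]\label{input}
For spins in $\R^d$,
\[
\lim_{N\to\infty}\frac1{\beta N}\E\log\int\exp\Big(\beta H_N(\sigma)-\frac{\beta^2N}2\|R(\sigma)\|^2\Big)d\nu^{\otimes N}(\sigma)=\inf_{r,\pi,\zeta}\mathcal Q_\nu(\pi,\zeta).
\]
If $d\geq2$ and $\nu$ is invariant under permutations of the coordinates, the infimum may be restricted to matrices $\pi_j$ that commute with all permutation matrices.
\end{theorem}

The first statement is \cite[Theorem 1.1]{C1}; see also \cite[Corollary 8.2]{CM}. The second is \cite[Theorem 1.2]{I}, where it is written as a sup-inf whose inner infimum is explicit for a quadratic covariance. We have restricted to step paths, which suffices by continuity of the functional. The normalizations of the mass and the support of $\nu$ in these references are removed by scaling.

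Let $\mu$ be a rotation-invariant probability measure on the ball of radius $K$ in $\R^\kappa$, with $V$ finite on its support. Put $b=\beta/\kappa$. For $D\neq0$ non-negative definite with trace $u$, define
\begin{gather*}
f^\beta_\lambda(|x|^2)=\frac1\beta\log\int\exp\beta\big(\sqrt2(x,m)+\lambda|m|^2-V(m)\big)d\mu(m),\\
Z_N(D,\lambda)=\int\exp\beta\Big(H_N(\sigma)-\sum_iV(\sigma_i)+\lambda N\big(\tr R(\sigma)-u\big)-\frac{\beta N}2\|R(\sigma)-D\|^2\Big)d\mu^{\otimes N}(\sigma).
\end{gather*}
Expanding the square shows that $e^{N(\beta^2\|D\|^2/2+\beta\lambda u)}Z_N(D,\lambda)$ is the integral in Theorem~\ref{input} for
\begin{equation}\label{nu}
d\nu(m)=\exp\beta\big(\beta(m,Dm)+\lambda|m|^2-V(m)\big)\,d\mu(m).
\end{equation}
By Gaussian concentration, $(\beta N)^{-1}\log Z_N(D,\lambda)$ therefore converges almost surely to
\[
\mathcal Z(D,\lambda)=\inf\mathcal Q_\nu-\frac\beta2\|D\|^2-\lambda u.
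\]

\begin{proposition}\label{free}
If $\gamma\in\NN_u$ and $\gamma\leq b$, then
\begin{equation}\label{up}
\mathcal Z(D,\lambda)\leq\Par^D(f^\beta_\lambda,\gamma)-\lambda u.
\end{equation}
Moreover, for $0<u\leq K^2$,
\begin{equation}\label{low}
\mathcal Z\Big(\frac u\kappa I,0\Big)\geq\inf_{\gamma\in\NN_{K^2},\ \gamma\leq b}\Par_{K^2}\big(f^\beta_{b(u-K^2)},\gamma\big)+\frac b2(K^4-u^2).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the upper bound.} Use the path \eqref{path}, with $\pi_j=\pi(s_j)$ and $\zeta_j=n_j\gamma_j$. The $\zeta_j$ are non-decreasing and at most $\beta$, so this choice is admissible. Since $\pi_r=D$, we have $X_r=f^\beta_\lambda(|z_1+\cdots+z_r|^2)$. The vector $z_j$ has covariance $(s_j-s_{j-1})P_{n_j}/n_j$, and $z_1+\cdots+z_{j-1}$ lies in the range of $P_{n_j}$. Backward induction therefore gives $X_j=\phi^D(s_j,|z_1+\cdots+z_j|^2)$.

The range of $\pi_{j-1}$ also lies in that of $P_{n_j}$, so $\tr(\pi_{j-1}P_{n_j})=s_{j-1}$. Hence $\|\pi_j\|^2-\|\pi_{j-1}\|^2=(s_j^2-s_{j-1}^2)/n_j$, and
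\[
\frac12\sum_j\zeta_j\big(\|\pi_j\|^2-\|\pi_{j-1}\|^2\big)=\int_0^us\gamma(s)\,ds.
\]
This proves \eqref{up}.

\emph{Step 2: reduction to scalar paths.} For $D=uI/\kappa$ and $\lambda=0$, the measure \eqref{nu} is rotation-invariant. Identify $\R^\kappa$ isometrically with the hyperplane orthogonal to $\mathbf1=(1,\ldots,1)$ in $\R^{\kappa+1}$. Then $\nu$ is permutation-invariant. A symmetric matrix that commutes with all permutations acts as a scalar on this hyperplane and as a scalar on $\R\mathbf1$. The second scalar does not affect $X_0$, and setting it to zero does not increase $\mathcal Q_\nu$. By Theorem~\ref{input}, we may thus take $\pi_j=s_jI/\kappa$ on $\R^\kappa$. Writing $\zeta_j=\kappa\gamma_j$ and $u'=s_r$, we find that $\mathcal Z(uI/\kappa,0)$ is the infimum of
\begin{equation}\label{uprime}
\Par_{u'}\big(f^\beta_{b(u-u')},\gamma\big)+\frac b2\big(u'^2-u^2\big)
\end{equation}
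over $u'$ and over $\gamma\in\NN_{u'}$ with $\gamma\leq b$.

\emph{Step 3: the endpoint.} A Gaussian integral gives $T^\kappa_{h,b}f^\beta_\lambda=f^\beta_{\lambda+bh}$. Appending or removing a final interval on which $\gamma=b$ therefore leaves \eqref{uprime} unchanged, and we may assume that $u'\geq K^2$. Now raise $\gamma$ to $b$ on $[K^2,u')$. The terminal condition is $\sqrt2K$-Lipschitz in $x$, and $\sqrt2K|v|-\frac12|v|^2\leq K^2$. By \eqref{AC}, the term $\phi(0,0)$ increases by at most $K^2\int_{K^2}^{u'}(b-\gamma)$, while $\int s\gamma$ increases by at least this amount. So \eqref{uprime} does not increase. Removing the interval $[K^2,u')$ gives \eqref{low}.
\end{proof}

\begin{proof}[Proof (Theorem~\ref{temp})]
Apply Proposition~\ref{free} with $\mu$ uniform on the sphere, $V=0$ on its support, and $K=u=1$. Let $F^\beta$ be the infimum in the theorem. The partition function is at least $Z_N(I/\kappa,0)$, so \eqref{low} gives the lower bound $F^\beta$.

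If $\tr D=1$, the part of the partition function on which $\|R(\sigma)-D\|<\epsilon$ is at most $e^{N\beta^2\epsilon^2/2}Z_N(D,0)$. By \eqref{up}, its limiting free energy is at most
\[
\inf_{\gamma\leq b}\Par^D(f^\beta,\gamma)+\beta\epsilon^2/2.
\]
We have $\sqrt{y/2}-C\leq f^\beta(y)\leq\sqrt{2y}$. By \eqref{AC} and Jensen's inequality, $f^\beta(y)\leq\phi(s,y)\leq\sqrt{2y}+C$ whenever $\gamma\leq b$. All these pairs $(f^\beta,\gamma)$ are thus tame with the same constants. By Proposition~\ref{key}, the infimum above is at most $F^\beta$, and it is strictly smaller unless $D=I/\kappa$. Both claims follow by taking finite covers of the compact set of possible self-overlaps.
\end{proof}

\section{Bounds at zero temperature}\label{s6}

In this section we let $\beta\to\infty$ and remove the compact support assumption. Consider the Lagrangian
\[
L_N=\frac1N\max_\sigma\Big(H_N(\sigma)-\sum_iV(\sigma_i)\Big).
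\]
For $p=\infty$ it equals $\GSE_{N,\infty}$. For $p<\infty$, homogeneity gives
\begin{equation}\label{homog}
L_N=\max_{w\geq0}\big(w\,\GSE_{N,p}-w^{p/2}\big).
\end{equation}
For a set $\mathcal K$ of matrices, let $L_N(\mathcal K)$ be the positive part of the corresponding supremum over $\{R(\sigma)\in\mathcal K\}$. Throughout this section, $\mu$ is uniform on the ball of radius $K$ if $p<\infty$. If $p=\infty$, it is uniform on the unit sphere, and $K=u=1$.

\begin{proposition}\label{lower}
For each $u$, almost surely $\liminf_NL_N\geq F(u)$.
\end{proposition}

\begin{proof}
\emph{Step 1: the limit $\beta\to\infty$.} Fix $K$, with $K^2\geq2u$ if $p<\infty$. The constants below do not depend on $\beta\geq2$ or on $\gamma$. Since $\mu$ is a probability measure, $\liminf_NL_N\geq\mathcal Z(uI/\kappa,0)$, and we can use \eqref{low}.

Let $\gamma\in\NN_{K^2}$ with $\gamma\leq b$, and put $\lambda_0=b(u-K^2)$. For $m\in\supp\mu$, restrict the integral defining $f^\beta_{\lambda_0}$ to the ball of radius $\beta^{-2}$ around $m$. This gives
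\[
f^\beta_{\lambda_0}(|x|^2)\geq\sqrt2(x,m)+\lambda_0|m|^2-V(m)-\frac{C|x|}{\beta^2}-\frac{C\log\beta}\beta.
\]
Let $M\in\supp\mu$ be measurable with respect to $(B_s)_{s\leq u}$, and use the control $v=\sqrt2M_s$ in \eqref{AC} on $[0,K^2]$. The endpoint of the controlled process has expected norm at most $C\beta$. Hence the solution with terminal condition $f^\beta_{\lambda_0}$ satisfies
\[
\phi(0,0)\geq\E\big[\sqrt2(M,B_u)+\lambda|M|^2-V(M)\big]+\int_0^u\gamma\,\E|M_s|^2ds-\frac{C\log\beta}\beta,
\]
where $\lambda=\lambda_0+\int_u^{K^2}\gamma=-\int_u^{K^2}(b-\gamma)$. We also have
\[
\frac b2(K^4-u^2)-\int_u^{K^2}s\gamma\,ds=\int_u^{K^2}s(b-\gamma)\,ds\geq-\lambda u.
\]
Take the supremum over $M$ and apply Lemma~\ref{martlemma}. It follows that the right-hand side of \eqref{low} is at least $F^K(u)-C\beta^{-1}\log\beta$. Therefore $\liminf_NL_N\geq F^K(u)$. This completes the proof when $p=\infty$.

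\emph{Step 2: the limit $K\to\infty$.} Choose $(\lambda,\gamma)$ with $\F^K_u(\lambda,\gamma)\leq F^K(u)+1/K\leq F(u)+1$. By Lemma~\ref{apriori}, $|\theta|\leq A$ with $A$ independent of $K$. In \eqref{mart0}, replace $M$ by its projection $M'$ onto the ball of radius $K$. The projection is $1$-Lipschitz, and conditional expectation minimizes mean square error, so $\E|M'-M'_s|^2\leq\E|M-M_s|^2$. For large $K$ and $r\geq K$, the derivative of $\sqrt2r|B_u|+\theta r^2-r^p$ in $r$ is at most $\sqrt2|B_u|-r^{p-1}$. Consequently,
\[
F(u)\leq\F_u(\lambda,\gamma)\leq F^K(u)+\frac1K+\E\int_K^\infty\big(\sqrt2|B_u|-r^{p-1}\big)_+dr.
\]
The last two terms vanish as $K\to\infty$.
\end{proof}

Almost surely, the matrix $(g_{ij})_{i,j\leq N}$ has operator norm at most $3\sqrt N$ for all large $N$. We work on this event. Then
\begin{equation}\label{lip}
\frac1{3N}|H_N(\sigma)-H_N(\tau)|\ \text{ and }\ \|R(\sigma)-R(\tau)\|\ \text{ are at most }\ \|\sigma-\tau\|_2\big(\|\sigma\|_2+\|\tau\|_2\big).
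\end{equation}
If $p<\infty$ and $H_N(\sigma)\geq\sum_iV(\sigma_i)$, then $\|\sigma\|_p^p\leq3\|\sigma\|_2^2\leq3\|\sigma\|_p^2$, and so
\begin{equation}\label{bounded}
\|\sigma\|_2\leq\|\sigma\|_p\leq3^{1/(p-2)}.
\end{equation}
Thus only self-overlaps in a fixed compact set $\mathcal K_0$ of non-negative definite matrices matter. For $p=\infty$, we let $\mathcal K_0$ consist of those with trace one. Define $U(0)=0$, and for $D\neq0$ set
\[
U(D)=\inf_{\lambda,\gamma}\big(\Par^D(f_\lambda,\gamma)-\lambda\tr D\big).
\]

\begin{proposition}\label{upper}
Let $\mathcal K\subset\mathcal K_0$ be compact, and let $c>0$. If $U<c$ on $\mathcal K$, then there is a constant $c'<c$ such that $\limsup_NL_N(\mathcal K)\leq c'$ almost surely.
\end{proposition}

\begin{proof}
By compactness, it suffices to prove the conclusion for some neighbourhood of each $D\in\mathcal K$. For $D=0$ this follows from \eqref{lip}. Otherwise, fix $(\lambda,\gamma)$ with $\Par^D(f_\lambda,\gamma)-\lambda\tr D<c$, and take $\beta$ large. Let $K=\beta^{2/(p-2)}$ and $\delta=\beta^{-1}K^{1-p}$ if $p<\infty$, and let $\delta=\beta^{-1}$ if $p=\infty$. The constants below do not depend on $\beta$ or $N$.

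Suppose that $\|R(\sigma)-D\|<1/\beta$ and $H_N(\sigma)\geq\sum_iV(\sigma_i)$. Let $\sigma_i'$ be the projection of $\sigma_i$ onto the ball of radius $K$. If $p=\infty$, then $\sigma'=\sigma$. If $p<\infty$, then \eqref{bounded} gives
\[
\|\sigma-\sigma'\|_2^2\leq K^{2-p}\|\sigma\|_p^p\leq C\beta^{-2}.
\]
The configurations $\tau$ with $\tau_i\in\supp\mu$ and $|\tau_i-\sigma_i'|\leq\delta$ for all $i$ form a set of $\mu^{\otimes N}$-measure at least $\beta^{-CN}$. They satisfy $\|\tau-\sigma\|_2\leq C/\beta$ and $V(\tau_i)\leq V(\sigma_i)+C/\beta$. Restricting the integral $Z_N(D,\lambda)$ to this set and using \eqref{lip}, we obtain
\[
\frac1N\Big(H_N(\sigma)-\sum_iV(\sigma_i)\Big)\leq\frac1{\beta N}\log Z_N(D,\lambda)+\frac{C\log\beta}\beta.
\]
For large $\beta$ we have $\gamma\leq b$, and $f^\beta_\lambda\leq f_\lambda$ by \eqref{terminal}. By \eqref{up}, the limit in $N$ of the right-hand side is at most
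\[
\Par^D(f_\lambda,\gamma)-\lambda\tr D+\frac{C\log\beta}\beta.
\]
This is less than $c$ when $\beta$ is large enough.
\end{proof}

\section{Proof of the main results}\label{s7}

In this section we prove Theorems~\ref{main} and~\ref{iso}. The remaining ingredient is the uniqueness of the optimal trace, which is another consequence of concavity in $y$.

\begin{lemma}\label{unique}
If $2<p<\infty$, then $F$ has at most one maximizer.
\end{lemma}

\begin{proof}
Suppose that $u_1<u_2$ are maximizers, with common value $\Lambda$. Let $0<h<\min(1,u_1,(u_2-u_1)/2)$, put $u=u_1+h$, and choose $(\lambda,\gamma)$ with $\F_u(\lambda,\gamma)\leq\Lambda+h^2$. The bounds of Lemma~\ref{apriori} and \eqref{gap} hold on $[0,h]$, with constants independent of $h$. Define
\[
J(s)=\phi(s,0)-\int_s^u\chi(r)\,dr=\F_{u-s}\big(\lambda,\gamma(s+\cdot)\big).
\]
By \eqref{PDE} at $y=0$, we have $J'(s)=\chi(s)-\partial_y\phi(s,0)\leq C$ on $[0,h]$, apart from the finitely many jumps of $\gamma$. Also, $J(0)\leq\Lambda+h^2$ and $J(h)\geq F(u_1)=\Lambda$. There is therefore a point $s\in(0,h)$ with
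\[
\partial_y\phi(s,0)-\chi(s)\leq h\qquad\text{and}\qquad J(s)\leq\Lambda+Ch.
\]
Let $\ell=u_2-u+s$, so that $(u_2-u_1)/2\leq\ell\leq u_2$. Define an element of $\NN_{u_2}$ by placing an interval of length $\ell$, on which it vanishes, before $\gamma(s+\cdot)$. Using it with the same $\lambda$ gives
\[
F(u_2)\leq\E\phi(s,|B_\ell|^2)-\ell\chi(s)-\int_s^u\chi(r)\,dr.
\]
Concavity and \eqref{gap} imply that $\phi(s,y)\leq\phi(s,0)+y\,\partial_y\phi(s,0)-c(y-Y)_+$. Since $\E|B_\ell|^2=\ell$,
\[
\Lambda=F(u_2)\leq J(s)+\ell h-c\,\E\big(|B_\ell|^2-Y\big)_+\leq\Lambda+Ch-c',
\]
where $c'>0$ does not depend on $h$. This is impossible for small $h$.
\end{proof}

\begin{proof}[Proof (Theorems~\ref{main} and~\ref{iso})]
Let $\Lambda=\sup_uF(u)$, which means $\Lambda=F(1)$ when $p=\infty$. Apply Proposition~\ref{key} along a minimizing sequence for $F(\tr D)$, which is tame by Lemma~\ref{apriori}. For $D\neq0$, this gives
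\begin{equation}\label{UF}
U(D)\leq F(\tr D),\quad\text{with strict inequality unless $D$ is a multiple of $I$}.
\end{equation}
Propositions~\ref{lower} and~\ref{upper} now show that, almost surely,
\[
\Lambda\leq\liminf_NL_N\leq\limsup_NL_N\leq\max(\Lambda,0),
\]
and $\Lambda<\infty$ by \eqref{lip} and \eqref{bounded}. The set $S^N_p$ contains a copy of $\{-1,1\}^N$, and the ground state energy of the Ising SK model is positive. Hence $\liminf_NL_N>0$, using \eqref{homog} if $p<\infty$. It follows that $L_N\to\Lambda>0$. This proves Theorem~\ref{main} for $p=\infty$. For $p<\infty$, solving \eqref{homog} for $\GSE_{N,p}$ gives its convergence, and gives \eqref{formula} with $\Lambda$ in place of $F(u_*)$.

If we had $U<\Lambda$ on all of $\mathcal K_0$, Proposition~\ref{upper} would contradict $L_N\to\Lambda$. By \eqref{UF}, the function $F$ therefore attains its supremum. By Lemma~\ref{unique}, it does so at a single point $u_*$. This completes the proof of Theorem~\ref{main}.

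Set $u_*=1$ if $p=\infty$, and let $D_*=u_*I/\kappa$. By \eqref{UF} and the uniqueness of $u_*$, we have $U(D)<\Lambda$ for every $D\neq D_*$. Proposition~\ref{upper} then gives, for each $\epsilon>0$, a constant $c'<\Lambda$ such that almost surely
\begin{equation}\label{away}
\limsup_NL_N\big(\{D\mid\|D-D_*\|\geq\epsilon\}\big)\leq c'.
\end{equation}
For $p=\infty$, this is the first claim of Theorem~\ref{iso}. For $p<\infty$, let $w=(2\GSE_p/p)^{2/(p-2)}$, so that $\Lambda=w\,\GSE_p-w^{p/2}$. If $\sigma\in S^N_p$ has $H_N(\sigma)\geq N(\GSE_p-\delta)$, then $\sqrt w\,\sigma$ has Lagrangian value at least $\Lambda-w\delta$, and its self-overlap is $wR(\sigma)$. The claim follows from \eqref{away}, because $d_p=u_*/w$.

Finally, a maximizer with spins in $\R^{\kappa-1}\subset\R^\kappa$ has a singular self-overlap, which lies at distance at least $d_p/\kappa$ from $d_pI/\kappa$. Its limiting energy is therefore at most $\GSE_p-\delta$ for some $\delta>0$. This proves strict monotonicity in $\kappa$.
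\end{proof}

\section{Large spin dimension}\label{s8}

In this section we prove Theorem~\ref{large}. The upper bound comes from the choice $\gamma=0$. The lower bound comes from a martingale with $\E|M_s|^2=s$, which is the condition behind Montanari's algorithm \cite{Mo}. We will use that, for fixed $a\in\R$ and large $\kappa$,
\begin{equation}\label{moments}
\omega(a):=\E|B_1|^a=\Big(\frac2\kappa\Big)^{a/2}\frac{\Gamma((\kappa+a)/2)}{\Gamma(\kappa/2)}=1+\frac{a(a-2)}{4\kappa}+O(\kappa^{-2}).
\end{equation}

\begin{proof}[Proof (Theorem~\ref{large})]
\emph{Step 1: the upper bound.} For $p=\infty$, taking $\gamma=0$ gives $\GSE_\infty\leq\sqrt2\,\omega(1)$, as required. Let $p<\infty$, and write $v(w)=w^{p/2}$ and $e(u)=\sqrt2u-v(u)$. Given $u$, choose $\lambda=v'(u)-1/\sqrt2$. The supremum defining $f_\lambda(u)$ is then attained at $w=u$. The function $f_\lambda$ is smooth on $(0,\infty)$ and does not depend on $\kappa$, and implicit differentiation gives
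\[
f_\lambda(u)-\lambda u=e(u),\qquad f_\lambda''(u)=-\frac{k\,v''(u)}{k+v''(u)},\qquad\text{where }k=\frac{\sqrt2}{4u}.
\]
Taking $\gamma=0$ yields $F(u)\leq\E f_\lambda(u|B_1|^2)-\lambda u$. By Jensen's inequality, this is at most $e(u)$. The variable $|B_1|^2$ has mean $1$, variance $2/\kappa$, third and fourth central moments of order $\kappa^{-2}$, and exponentially small probability of leaving $[1/2,2]$. Taylor expansion therefore also gives
\[
F(u)\leq e(u)+\frac{u^2f''_\lambda(u)}\kappa+O(\kappa^{-2}),
\]
locally uniformly in $u>0$.

The function $e$ has a unique, non-degenerate maximum at the point $u_0$ where $v'(u_0)=\sqrt2$. There $v''(u_0)=(2p-4)k$, so $u_0^2f''_\lambda(u_0)=-\sqrt2c_pu_0$. It follows that
\[
\Lambda\leq e(u_0)-\frac{\sqrt2c_pu_0}\kappa+O(\kappa^{-2}).
\]
Since $\Lambda\geq u_0\GSE_p-v(u_0)$ by \eqref{homog}, the upper bound follows.

\emph{Step 2: the lower bound.} Suppose that $M\in L^p$ satisfies $\E|M_s|^2=s$ for all $s\in[0,1]$, and that $|M|=1$ if $p=\infty$. Use its Brownian rescaling to $[0,u]$ in \eqref{mart0}, which is legitimate by truncation. The terms containing $\theta$ and $\gamma$ vanish. For $p<\infty$ this gives $F(u)\geq\sqrt2u\,\E(M,B_1)-u^{p/2}\E|M|^p$ for all $u$. Optimizing over $u$ and using \eqref{homog}, we get
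\begin{equation}\label{ratio}
\GSE_p\geq\frac{\sqrt2\,\E(M,B_1)}{\|M\|_{L^p}^2}.
\end{equation}
For $p=\infty$ the same bound is immediate.

Let $\alpha=1/(2p-3)$, with $\alpha=0$ if $p=\infty$, and put $\psi(x)=\omega(2\alpha)^{-1/2}|x|^{\alpha-1}x$. By the Hermite expansion,
\[
\varrho(t)=\E\big|\E[\psi(B_1)\mid B_t]\big|^2
\]
is a power series in $t$ with non-negative coefficients. It satisfies $\varrho(0)=0$, $\varrho(1)=1$ and, for $\kappa\geq3$,
\[
\varrho'(0)=\frac{\omega(1+\alpha)^2}{\omega(2\alpha)},\qquad\varrho'(1)=\frac1\kappa\E\|\nabla\psi(B_1)\|^2=\frac{\kappa-1+\alpha^2}\kappa\cdot\frac{\omega(2\alpha-2)}{\omega(2\alpha)}.
\]
Both quantities are $1+O(1/\kappa)$. By convexity, $\varrho'=1+O(1/\kappa)$ uniformly on $[0,1]$.

Let $\eta$ be the inverse function of $\varrho$, and set $M=\psi\big(\int_0^1\sqrt{\eta'}\,dB\big)$. Then $M$ has the law of $\psi(B_1)$, and $\E|M_s|^2=\varrho(\eta(s))=s$. Moreover,
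\[
\E(M,B_1)=\frac{\omega(1+\alpha)}{\omega(2\alpha)^{1/2}}\int_0^1\sqrt{\eta'}\,ds,\qquad\int_0^1\sqrt{\eta'}\,ds=1-\frac12\int_0^1\big(\sqrt{\eta'}-1\big)^2ds=1-O(\kappa^{-2}).
\]
For $p=\infty$, \eqref{ratio} gives $\GSE_\infty\geq\sqrt2\,\omega(1)-O(\kappa^{-2})$. For $p<\infty$, \eqref{ratio} and \eqref{moments} give
\[
\frac{\GSE_p}{\sqrt2}\geq\frac{\omega(1+\alpha)\,\omega(2\alpha)^{1/2}}{\omega(p\alpha)^{2/p}}-O(\kappa^{-2})=1-\frac{1-2\alpha+(2p-3)\alpha^2}{4\kappa}+O(\kappa^{-2}).
\]
The coefficient of $1/\kappa$ is $-(1-\alpha)/4=-c_p$, which completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AM} T. Aspelmeier and M. A. Moore. Generalized Bose-Einstein phase transition in large-$m$ component spin glasses. \emph{Phys. Rev. Lett.} 92 (2004).
\bibitem{AC1} A. Auffinger and W.-K. Chen. The Parisi formula has a unique minimizer. \emph{Comm. Math. Phys.} 335 (2015).
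\bibitem{AC2} A. Auffinger and W.-K. Chen. Parisi formula for the ground state energy in the mixed $p$-spin model. \emph{Ann. Probab.} 45 (2017).
\bibitem{BS} E. Bates and Y. Sohn. Parisi formula for balanced Potts spin glass. \emph{Comm. Math. Phys.} 405 (2024).
\bibitem{B} C. Borell. Complements of Lyapunov's inequality. \emph{Math. Ann.} 205 (1973).
\bibitem{C1} H.-B. Chen. Self-overlap correction simplifies the Parisi formula for vector spins. arXiv:2303.16284.
\bibitem{C2} H.-B. Chen. On Parisi measures of Potts spin glasses with correction. arXiv:2311.11699.
\bibitem{C3} H.-B. Chen. FRSB in the SK spin glass: convergence to full-interval support at zero temperature. arXiv:2607.18032.
\bibitem{CM} H.-B. Chen and J.-C. Mourrat. On the free energy of vector spin glasses with non-convex interactions. \emph{Probab. Math. Phys.} 6 (2025).
\bibitem{CS} W.-K. Chen and A. Sen. On $\ell_p$-Gaussian-Grothendieck problem. arXiv:2012.09343.
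\bibitem{D} T. Dominguez. The $\ell^p$-Gaussian-Grothendieck problem with vector spins. \emph{Electron. J. Probab.} 27 (2022), no. 70.
\bibitem{G} F. Guerra. Broken replica symmetry bounds in the mean field spin glass model. \emph{Comm. Math. Phys.} 233 (2003).
\bibitem{I} V. Issa. Existence and uniqueness of permutation-invariant optimizers for Parisi formula. arXiv:2407.13846.
\bibitem{K} H. Kim. Color symmetry in the Potts spin glass at high temperature. arXiv:2603.01435.
\bibitem{L} P. Lopatto. Full replica symmetry breaking in the Sherrington-Kirkpatrick model. arXiv:2607.11756.
\bibitem{Mo} A. Montanari. Optimization of the Sherrington-Kirkpatrick Hamiltonian. arXiv:1812.10897.
\bibitem{MS} A. Montanari and S. Sen. Semidefinite programs on sparse random graphs and their application to community detection. \emph{Proc. STOC} (2016).
\bibitem{M1} J.-C. Mourrat. Color symmetry breaking in the Potts spin glass. arXiv:2409.10437.
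\bibitem{M2} J.-C. Mourrat. Un-inverting the Parisi formula. arXiv preprint (2023).
\bibitem{P} D. Panchenko. Free energy in the mixed $p$-spin models with vector spins. \emph{Ann. Probab.} 46 (2018).
\end{thebibliography}

\end{document}
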